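# A short proof of the Johnson–Peköz concentration inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Peköz proved tail bounds for a random variable that dominates its generalized equilibrium transform. We prove their upper-tail theorem, in a stronger form, by one half-page argument covering all parameters. We also prove their lower-tail theorem for $\alpha\le\beta$, show that it is false as stated for $\alpha>\beta$, and give a replacement. A separate short argument finds the best possible upper-tail bound.

## 1. Known and new results

Fix $\alpha,\beta>0$ and $p\in(0,1]$. Let $X\ge0$ satisfy $0<\mathbf EX^\beta<\infty$, and put
$$
a=\alpha/\beta,\qquad \mu=(\mathbf EX^\beta/a)^{1/\beta}.
$$
The *generalized equilibrium transform* of $X$ [PRR] is $X^*=VX^{(\beta)}$. Here $X^{(\beta)}$ has the law of $X$ reweighted by $X^\beta/\mathbf EX^\beta$, and $V$ is independent with density $\alpha v^{\alpha-1}$ on $[0,1]$. Since $\mathbf P(V>v)=1-v^\alpha$, this definition says that
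$$
\mathbf P(X^*>u)=\frac{\mathbf E\big[X^\beta\big(1-(u/X)^\alpha\big);\,X>u\big]}{\mathbf EX^\beta}\qquad(u>0), \tag{1}
$$
where $\mathbf E[\,\cdot\,;A]$ denotes the integral over the event $A$. We consider two hypotheses:
$$
p\,\mathbf P(X^*>u)\le \mathbf P(X>u)\quad\text{for all }u, \tag{U}
$$
$$
p\,\mathbf P(X\le u)\le \mathbf P(X^*\le u)\quad\text{for all }u. \tag{L}
$$

### Previous work

The main theorem of Johnson and Peköz [JP, Theorem 3] states that (U) implies
$$
\mathbf P(X\ge\mu t)\le
\begin{cases}
e^{1-pt^\beta}, & \alpha=\beta,\ t>0,\\
t^\alpha e^{2-pt^\beta}, & \alpha\ne\beta,\ t\ge1.
\end{cases} \tag{A}
$$

Their proof has three parts. The cases $\alpha<\beta$ and $\alpha>\beta$ each use a mean residual life estimate, a comparison distribution, a cited theorem on convex orders, an optimization, and a check that the optimizer is admissible. The case $\alpha=\beta$ adapts a coupling argument of Brown [B1]. I know of no other proof of the general theorem.

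When $\alpha=\beta=p=1$, hypothesis (U) is the "new better than used in expectation" property of reliability theory. The bound $e^{1-t}$ is then classical [K, B1] and sharp [B2]. The simplest proof I know of this special case shows that the integrated tail decays exponentially and then uses monotonicity of the tail; see Klefsjö [K].

The companion lower-tail theorem [JP, Theorem 4] states that (L) implies
$$
\mathbf P(X\le\mu t)\le\frac{a^{1-a}t^\alpha}{ap-t^\beta}\qquad(t^\beta<ap), \tag{B}
$$
with the better bound $t^\alpha/p$ for all $t\ge0$ when $\alpha=\beta$.

### What is new

The main contribution is the proof in Section 2 of the following theorem. It implies (A) for every $\alpha$, $\beta$, $p$ and $t$.

**Theorem 1.** *Under* (U),
$$
\mathbf P(X\ge\mu t)\le
\begin{cases}
e^{1-pt^\beta}, & \alpha\le\beta,\ t>0,\\
t^{\alpha-\beta}e^{2-pt^\beta}, & \alpha>\beta,\ t\ge1.
\end{cases}
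$$

The new step is a reflection of an interval of integration. It shows that the tail, divided by a suitable power, satisfies the same integral inequality as in the case $\alpha=\beta=p=1$. The classical integrated-tail argument then handles all cases together. No couplings, comparison distributions, convex orders or optimization are needed.

The next theorem settles the lower tail.

**Theorem 2.** *Under* (L), *with $x=t^\beta$,*
$$
\mathbf P(X\le\mu t)\le
\begin{cases}
p^{-1}(x/a)^a, & \alpha\le\beta,\ x\ge0,\\
\big(x/(ap)\big)^a e^{a-x/p}, & \alpha>\beta,\ 0\le x\le ap.
\end{cases}
$$
*For every pair $\alpha>\beta$, statement* (B) *is false, already with $p=1$.*

The right side of (B) equals $(x/a)^a/(p-x/a)$. So Theorem 2 contains both assertions of [JP, Theorem 4] when $\alpha\le\beta$.

Finally, [JP, Section 2.4] leaves open whether the upper tail is $O(t^{\alpha-\beta}e^{-pt^\beta})$. Theorem 1 gives this for $\alpha\ge\beta$, and the following result gives it in all cases. Write $\gamma(a,s)=\int_0^s v^{a-1}e^{-v}\,dv$.

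**Theorem 3.** *Suppose $x=pt^\beta>a$, and let $s=x(1-a/x)^{1/a}$. The maximum of $\mathbf P(X\ge\mu t)$ over all $X$ satisfying* (U) *is*
$$
\frac{p}{1+x^{1-a}e^s\gamma(a,s)}.
$$
*As $t\to\infty$, this is asymptotic to $p^a\,t^{\alpha-\beta}e^{1-pt^\beta}/\Gamma(a)$.*

Sections 3 and 4 are not needed for the proof of (A), and no proof below relies on a cited result.

## 2. Proof of Theorem 1

Put $Y=p(X/\mu)^\beta$ and $b=\max(a-1,0)$. By (1), hypothesis (U) says that for all $x>0$,
$$
\mathbf P(Y>x)\ \ge\ \mathbf E\Big[\frac Ya\Big(1-\Big(\frac xY\Big)^a\Big);\,Y>x\Big]
=\mathbf E\Big[\int_x^Y\Big(\frac vY\Big)^{a-1}dv;\,Y>x\Big]. \tag{2}
$$

For $0<x\le v\le y$ we have $v(x+y-v)-xy=(v-x)(y-v)\ge0$. Reflecting the interval $[x,y]$ about its midpoint therefore gives
$$
\int_x^y\Big(\frac vy\Big)^{a-1}dv\ \ge\ \int_x^y\Big(\frac vy\Big)^{b}dv
=\int_x^y\Big(\frac{x+y-v}{y}\Big)^{b}dv\ \ge\ \int_x^y\Big(\frac xv\Big)^{b}dv .
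$$
Insert this in (2) and exchange the expectation and the integral. With $g(x)=x^{-b}\,\mathbf P(Y>x)$, the result is
$$
R(x):=\int_x^\infty g(v)\,dv\ \le\ g(x). \tag{3}
$$

Thus $R$ is finite and locally absolutely continuous on $(0,\infty)$, with $R'=-g\le-R$ almost everywhere. Hence $e^xR(x)$ is nonincreasing. For $0<r\le x-1$ it follows that
$$
x^{-b}\,\mathbf P(Y\ge x)\le\int_{x-1}^x g(v)\,dv\le R(x-1)\le e^{r+1-x}R(r)\le r^{-b}e^{r+1-x}. \tag{4}
$$

Take $x=pt^\beta$, so that $\mathbf P(Y\ge x)=\mathbf P(X\ge\mu t)$.

- If $\alpha\le\beta$, then $b=0$. The claim is trivial for $x\le1$. For $x>1$, let $r\downarrow0$ in (4).
- If $\alpha>\beta$ and $t\ge1$, the claim is trivial for $x\le2$. For $x>2$, take $r=1$ in (4) and use $x^b\le t^{\alpha-\beta}$. $\qquad\blacksquare$

*Remark.* After a change of variables, [JP, Lemma 10] is inequality (3) with the larger exponent $a$ in place of $b$. The reflection lowers the exponent to $\max(a-1,0)$. This improves the bound and removes the need for a separate argument at $\alpha=\beta$.

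## 3. Proof of Theorem 2

In this section put $Y=(X/\mu)^\beta$, so that $\mathbf EY=a$. It suffices to treat $x>0$, since $x=0$ follows by taking a limit. Define
$$
m(x)=\frac1a\,\mathbf E\big[Y\max(x,Y)^{-a}\big]=\int_x^\infty v^{-a-1}\,\mathbf E[Y;\,Y\le v]\,dv ,
$$
where the two expressions agree by Tonelli's theorem. By (1), hypothesis (L) says that
$$
p\,\mathbf P(Y\le x)\le x^a m(x). \tag{5}
$$

**The case $a\le1$.** As in [JP], we apply Jensen's inequality. It gives $m(x)\le a^{-1}\mathbf EY^{1-a}\le a^{-a}$, and (5) proves the claim.

**The case $a>1$.** By (5), for almost every $x$,
$$
-m'(x)=x^{-a-1}\,\mathbf E[Y;\,Y\le x]\le x^{-a}\,\mathbf P(Y\le x)\le m(x)/p .
$$
So $e^{x/p}m(x)$ is nondecreasing. The definition of $m$ also gives $m(x)\le x^{1-a}/a$. Hence, for $x\le ap$,
$$
m(x)\le e^{a-x/p}\,m(ap)\le p\,(ap)^{-a}e^{a-x/p},
$$
and (5) proves the claim.

**Failure of (B) for $a>1$.** Let $Y=X^\beta$ have the gamma density $v^{a-1}e^{-v}/\Gamma(a)$. Then $\mu=1$, and integration by parts gives
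$$
x^am(x)=\frac{\gamma(a+1,x)+x^ae^{-x}}{a\,\Gamma(a)}=\mathbf P(Y\le x).
$$
So (L) holds with $p=1$.

As $t\downarrow0$, the left side of (B) is asymptotic to $t^\alpha/(a\Gamma(a))$, and the right side to $a^{-a}t^\alpha$. The function $y^{1-a}$ is strictly convex, so
$$
1/\Gamma(a)=\mathbf EY^{1-a}>a^{1-a}.
$$
Thus (B) fails for all small $t>0$. $\qquad\blacksquare$

For example, with $\alpha=2$, $\beta=p=1$ and $t=1/2$, the probability is $1-\frac32e^{-1/2}>0.09$, whereas (B) gives $1/12$. The proof in [JP] applies Jensen's inequality to $y^{1-a}$ in the direction that is valid only for $a\le1$.

## 4. Proof of Theorem 3

Return to $Y=p(X/\mu)^\beta$, so that $\mathbf EY=pa$. Fix $x>a$. The number $s\in(0,x)$ is chosen so that
$$
\int_s^x(v/x)^{a-1}\,dv=1. \tag{6}
$$

**Upper bound.** Let
$$
\Phi(v)=1+v^{1-a}e^v\gamma(a,v)=1+v\int_0^1u^{a-1}e^{(1-u)v}\,du .
$$
The second expression shows that $\Phi$ is smooth and increasing on $[0,\infty)$, with $\Phi(0)=1$. The first shows that
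$$
v^{a-1}\Phi(v)=\frac{d}{dv}\big(e^v\gamma(a,v)\big). \tag{7}
$$
Put $\varphi(v)=\Phi(\min(v,s))$ and define the increasing function
$$
F(y)=\int_0^y(v/y)^{a-1}\varphi(v)\,dv=y\int_0^1u^{a-1}\varphi(uy)\,du,\qquad F(0)=0 .
$$

Write (2) at level $z$ and integrate against the positive measure $d\varphi(z)$. By Tonelli's theorem,
$$
\mathbf E\varphi(Y)-1\ \ge\ \mathbf EF(Y)-\mathbf EY/a=\mathbf EF(Y)-p .
$$
So $D=F-\varphi+1$ satisfies $\mathbf ED(Y)\le p$.

By (7), $D$ vanishes on $[0,s]$. It increases on $[s,\infty)$, where $\varphi$ is constant. By (6) and (7),
$$
F(x)=x^{1-a}e^s\gamma(a,s)+\Phi(s),\qquad\text{so}\qquad D(x)=1+x^{1-a}e^s\gamma(a,s).
$$
Markov's inequality gives $\mathbf P(Y\ge x)\le p/D(x)$, which is the stated bound.

**Attainment.** Put $c=p/(\gamma(a,s)+x^{a-1}e^{-s})$. Let $Y$ have mass $1-p$ at $0$, density $cv^{a-1}e^{-v}$ on $(0,s)$, and mass $cx^{a-1}e^{-s}=p/D(x)$ at $x$.

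For $0<z<x$, the right side of (2) at level $z$ is
$$
\int_z^x v^{a-1}\,\mathbf E[Y^{1-a};\,Y>v]\,dv=c\int_z^x v^{a-1}e^{-\min(v,s)}\,dv .
$$
By (6), this equals $\mathbf P(Y>z)$ for $z\le s$, and is at most $\mathbf P(Y>z)$ for $s<z<x$. For $z\ge x$, both sides of (2) vanish. Letting $z\downarrow0$ in the equality shows that $\mathbf EY/a=p$. Hence $X=(Y/p)^{1/\beta}$ has $\mu=1$, satisfies (U), and attains the bound.

Finally, $x-s\to1$ and $\gamma(a,s)\to\Gamma(a)$ as $x\to\infty$, which gives the asymptotic formula. $\qquad\blacksquare$
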